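\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gK}{\mathfrak K}
\newcommand{\gV}{\mathfrak V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title{Kato's product formula for linear evolution equations:\\
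a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-ordered Trotter products of the equation
\[
u'(t)=-C(t)u(t),\qquad C(t)=A(t)\dotplus B(t),\qquad t\in[0,T],
\]
where $A(\cdot)$ and $B(\cdot)$ are arbitrary measurable families of positive self-adjoint operators and the sum is the form sum. All form domains may depend on time. We prove that the product formula holds for the evolution semigroup, for every splitting of $C(\cdot)$ and of its extensions by a constant direct summand, if and only if the equation is well posed in the sense of Friedrichs. If $A(\cdot)$ and $B(\cdot)$ are continuous in the strong resolvent sense and $C(\cdot)^{-1}$ is Lipschitz continuous, the products converge strongly along all partitions. No weaker modulus of continuity suffices, even if $A(\cdot)^{-1}$ and $B(\cdot)^{-1}$ are real analytic. Compactness improves the convergence to the operator norm and to the trace norm, without any relative bound.
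\end{abstract}

\section{Introduction}

Kato \cite{Kato} proved that Trotter's product formula \cite{Trotter} holds for any two non-negative self-adjoint operators, provided that they are added as forms. Neither operator has to be dominated by the other, and their operator domains may intersect trivially. In this paper we determine what becomes of this theorem when the operators depend on time. We consider the equation
\begin{equation}\label{eq:ev}
u'(t)=-C(t)u(t),\quad u(s)=x,\qquad C(t)=A(t)\dotplus B(t),\qquad t\in\cI:=[0,T],
\end{equation}
in a separable complex Hilbert space $\gH$. Our only standing assumption is the following.

\begin{assump}\label{as}
Each of $A(\cdot)$ and $B(\cdot)$ is a \emph{family}. For $A(\cdot)$ this means:
\begin{enumerate}
\item[(F1)] $A(t)$ is the self-adjoint operator of a closed form $a(t)$, and $a(t)[x]\ge\kappa\|x\|^2$ with some $\kappa>0$ independent of $t$.
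\item[(F2)] The function $A(\cdot)^{-1}$ is strongly measurable.
\end{enumerate}
\end{assump}

The positive lower bound is a normalisation, since additive constants change the products below by a scalar factor. As in \cite{Kato}, forms need not be densely defined. We denote the closure of the form domain of $C(t)$ by $\gH(t)$. A family is called \emph{continuous} if its inverse is strongly continuous. A pair of families with form sum $C(\cdot)$ is called a \emph{splitting} of $C(\cdot)$.

Let $\pi$ be a partition $s=t_0<\dots<t_n=t$ with steps $\tau_j=t_{j+1}-t_j$, mesh $|\pi|=\max\tau_j$ and tags $\theta_j\in[t_j,t_{j+1}]$. We put
\begin{equation}\label{eq:V}
V_\pi(t,s):=e^{-\tau_{n-1}A(\theta_{n-1})}e^{-\tau_{n-1}B(\theta_{n-1})}\cdots
e^{-\tau_0A(\theta_0)}e^{-\tau_0B(\theta_0)} .
\end{equation}
For $n$ equal steps and $\theta_j=t_j$ we write $V_n(t,s)$.

The abstract convergence theorems for \eqref{eq:V} that we know of concern operator sums. Ichinose and Tamura \cite{IT} and Neidhardt, Stephan and Zagrebnov \cite{NSZ} take $A$ constant and $\dom(A^\alpha)\subseteq\dom(B(t))$ with $\alpha<1$. They obtain operator-norm error bounds from Lipschitz, respectively H\"older, continuity in $t$. Trace-norm convergence for perturbations of Gibbs semigroups is proved in \cite{Zag}. Vuillermot, Wreszinski and Zagrebnov \cite{VWZ} prove strong convergence with varying domains, but $B(t)$ is a small perturbation of $A(t)$ and the domains must contain a common dense set. B\'atkai, Csom\'os, Farkas and Nickel \cite{BCFN} assume that the Cauchy problem for the operator sum is classically well posed, so that solutions lie in $\dom(A(t))\cap\dom(B(t))$. The variational analysis of Temam \cite{Temam} and of Eisenmann and Hansen \cite{EH} avoids operator domains and covers nonlinear equations. It treats resolvent schemes in energy spaces that do not depend on time.

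We show that Kato's theorem is false for time-dependent operators, and we find the exact condition under which it is true. The condition involves only the sum $C(\cdot)$. It says that $\frac{d}{dt}+C(\cdot)$ has a dense domain and a dense range, the range being measured in the dual of the energy norm. In this case we call $C(\cdot)$ \emph{well posed} (Definition~\ref{def:W}). Our results are as follows.

\medskip
\noindent\textbf{The criterion} (Theorem~\ref{thm:main}). If $C(\cdot)$ is well posed, then for every splitting and every $f\in L^2(\cI,\gH)$ with $f(s)\in\gH(s)$ the functions
\[
s\longmapsto V_n(s+\tau,s)f(s)
\]
converge in $L^2$, uniformly in $\tau$. The limit does not depend on the splitting. The same holds for $C(\cdot)\oplus L$ with any constant $L$. Conversely, if convergence holds for all splittings of all families $C(\cdot)\oplus L$, then $C(\cdot)$ is well posed.

\medskip
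\noindent\textbf{Convergence for all $(t,s)$} (Theorem~\ref{thm:point} and Corollary~\ref{cor:lip}). If $A(\cdot)$ and $B(\cdot)$ are continuous and
\begin{equation}\label{eq:lip}
\|C(t)^{-1}-C(s)^{-1}\|\le\Lambda|t-s|,
\end{equation}
then $V_\pi(t,s)x$ converges to the solution of \eqref{eq:ev} as $|\pi|\to0$, for every $x\in\gH(s)$. More generally, \eqref{eq:lip} can be replaced by a uniqueness property of the adjoint equation.

\medskip
\noindent\textbf{Sharpness} (Theorem~\ref{thm:sharp}). Replace $|t-s|$ in \eqref{eq:lip} by $\omega(|t-s|)$, where $\omega(r)/r\to\infty$ as $r\downarrow0$, however slowly. Then $V_n(t,s)$ may diverge for all $s<t$. This happens with densely defined operators for which $A(\cdot)^{-1}$ and $B(\cdot)^{-1}$ are real analytic.

\medskip
\noindent\textbf{Norm convergence} (Theorem~\ref{thm:norm}). In the densely defined case, a compactness condition on $A(\cdot)$ alone turns the strong convergence under \eqref{eq:lip} into operator-norm or trace-norm convergence for $s<t$. The same theorem covers the heat equation in a bounded domain with any non-negative potential of class $C(\cI,L^1)$.

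\medskip
These theorems give no convergence rate, so they do not replace the error bounds of \cite{IT,NSZ} under the hypotheses of those papers. We consider only initial values in $\gH(s)$, and we do not know whether the summand $L$ can be omitted from the converse.

The positive results rest on one inequality, Lemma~\ref{lem:step}, by which the \emph{squares} of the local errors add up. Its ingredients are the functional of Brezis and Ekeland \cite{BE} and the variational formula for parallel sums \cite{AT}. Discrete variational inequalities were used for autonomous Trotter products by Cl\'ement and Maas \cite{CM}. For the converse we turn a non-trivial solution of the adjoint equation with zero data into a splitting whose products lose compactness. The splitting couples low and very high energies, which is related in spirit to Tamura's counterexample to norm convergence \cite{Tamura}.

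Section~\ref{sec:2} sets up the evolution semigroup and the notion of well-posedness. Section~\ref{sec:aux} contains the estimates and constructions, and Section~\ref{sec:main} the theorems. Two applications follow in Section~\ref{sec:ex}.

\medskip
\noindent\textbf{Notation.} Scalar products are linear in the first argument. The forms of $A,B,C$ are $a,b,c$. We write $a[x]=a(x,x)$ and put $a[x]=\infty$ for $x\notin\dom(a)$. Inequalities between operators refer to these forms. The operators $A^{-1}$ and $e^{-\sigma A}$, $\sigma>0$, are zero on $\dom(a)^\perp$. Thus $a(x,A^{-1}h)=(x,h)$ for $x\in\dom(a)$ and all $h\in\gH$. A family is \emph{bounded} if its operators are everywhere defined and uniformly bounded. We often omit the argument $t$.

\section{Evolution semigroups}\label{sec:2}

We use two published results. The first is the monotone convergence theorem for forms \cite{Simon}: the supremum of an increasing sequence of closed forms with a positive lower bound is a closed form, and the inverse operators converge strongly. For $\ve>0$ set
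\[
A_\ve:=(A^{-1}+\ve)^{-1},\qquad B_\ve:=(B^{-1}+\ve)^{-1},\qquad R_\ve:=(A_\ve+B_\ve)^{-1}.
\]
Since $(A_\ve x,x)\uparrow a[x]$ and $(B_\ve x,x)\uparrow b[x]$, we have
\begin{equation}\label{eq:mon}
R_\ve\downarrow C^{-1}\quad\text{strongly as }\ve\downarrow0 .
\end{equation}
In particular, the form sum of two families is a family.

The second is the following version of Chernoff's theorem \cite[Chapter~1, Theorem~6.5]{EK}. Let $F(\sigma)$, $\sigma>0$, be contractions on a Hilbert space, and let $\cK$ be m-accretive in a closed subspace. Suppose that for each $u\in\dom(\cK)$ there are $u_\sigma\to u$ with $\sigma^{-1}(I-F(\sigma))u_\sigma\to\cK u$. Then, for $f$ in that subspace,
\begin{equation}\label{eq:ch}
\lim_{\sigma\downarrow0}\ \sup_{j\sigma\le T}\|F(\sigma)^jf-e^{-j\sigma\cK}f\|=0 .
\end{equation}

Following \cite{Howland,NSZ} we pass to $\gK:=L^2(\cI,\gH)$. Let $\mathcal A,\mathcal B,\cC$ be the multiplication operators defined by the three families. Let $e^{-\sigma D_0}$ be the right shift, so that $D_0=\frac{d}{dt}$ with the boundary condition $u(0)=0$. We put $\cT(0):=I$ and
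\[
\cT(\sigma):=e^{-\sigma D_0}e^{-\sigma\mathcal A}e^{-\sigma\mathcal B},\qquad\sigma>0 .
\]
Then
\begin{equation}\label{eq:TV}
(\cT(\tau/n)^nf)(t)=\chi_\cI(t-\tau)\,V_n(t,t-\tau)f(t-\tau).
\end{equation}
Since $\cT(\sigma)^j=0$ for $j\sigma\ge T$, the operator
\[
\cG_\sigma:=\sigma(I-\cT(\sigma))^{-1}=\sigma\sum_{j\ge0}\cT(\sigma)^j
\]
exists and $\|\cG_\sigma\|\le T+\sigma$. It is accretive because $\cT(\sigma)$ is a contraction.

The \emph{energy space} $\gV$ is the form domain of $\cC$, with the Hilbert norm
\[
\|u\|_\gV^2=\int_\cI c(t)[u(t)]\,dt .
\]
Its closure in $\gK$ is $\gK_C:=\{f\in\gK: f(t)\in\gH(t)\text{ a.e.}\}$. We say that a splitting of $C(\cdot)$ \emph{satisfies the product formula} if $\cT(\tau/n)^nf$ converges as $n\to\infty$, uniformly in $\tau\ge0$, for each $f\in\gK_C$.

A \emph{test function} is a right-continuous function $\vp\in\gV$ of bounded variation in $\gH$. We denote by $d\vp$ the $\gH$-valued measure with $\vp(t)=d\vp([0,t])$. Thus a non-zero initial value is an atom of $d\vp$. For $h,f\in\gK$ and $T'<T$ put
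\[
\rho_{T'}(\vp,h;f):=\big|d\vp+(h-f)\,dt\big|\big([0,T')\big)
+\Big(\int_0^{T'}c[\vp-C^{-1}h]\,dt\Big)^{1/2},
\]
where $|\cdot|$ is the total variation. This is the residual of $(\vp,h)$ in the system
\[
\vp'+h=f,\qquad h=C\vp,\qquad\vp(0)=0 .
\]
It is Lipschitz continuous in $h,f\in\gK$, uniformly in $\vp$.

\begin{defn}\label{def:W}
The family $C(\cdot)$ is \emph{well posed} if
\begin{enumerate}
\item[(W1)] the test functions are dense in $\gK_C$;
\item[(W2)] $\inf_{\vp,h}\rho_{T'}(\vp,h;f)=0$ for every $f\in\gK$ and every $T'<T$.
\end{enumerate}
\end{defn}

Condition (W2) asks for a strong solution in the sense of Friedrichs \cite{Fr}, that is, for approximate solutions with arbitrarily small residual. In practice it is verified through uniqueness for the adjoint equation $z'=Cz$, $z(T)=0$.

\begin{defn}\label{def:D}
A linear space $\cD\subseteq\gV$ of Lipschitz functions $\cI\to\gH$ is \emph{determining} if
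\begin{enumerate}
\item[(D1)] $\{\vp(s):\vp\in\cD\}$ is a dense subspace of $\gH(s)$ for every $s\in\cI$;
\item[(D2)] whenever $s<T$, $z\in\gV\cap L^\infty(\cI,\gH)$ and
\[
\int_s^T\big\{(\vp',z)+c(\vp,z)\big\}\,dt=0\quad\text{for all $\vp\in\cD$ with $\vp(s)=0$},
\]
then $z=0$ a.e.\ on $(s,T)$.
\end{enumerate}
\end{defn}

\section{Results}

\subsection{Auxiliary estimates}\label{sec:aux}

For $x\in\dom(c)$, $h\in\gH$ and $\ve>0$ we define
\[
E_\ve(x,h):=c[x]-2\re(x,h)+(R_\ve h,h).
\]
By \eqref{eq:mon},
\begin{equation}\label{eq:E}
E_\ve(x,h)\downarrow c[x-C^{-1}h]\qquad(\ve\downarrow0).
\end{equation}

\begin{lem}\label{lem:step}
For $x\in\dom(c)$, $x_0,y,h\in\gH$ and $\sigma>0$,
\begin{equation}\label{eq:step}
\|e^{-\sigma A}e^{-\sigma B}y-(x_0-\sigma h)\|^2\le\|y-x_0\|^2+\sigma E_{16\sigma}(x,h)+8\|x_0-x\|^2 .
\end{equation}
\end{lem}

\begin{proof}
We first prove the bound for one factor,
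\begin{equation}\label{eq:one}
\|e^{-\sigma A}y-(x_0-\sigma h)\|^2\le\|y-x_0\|^2+\sigma a[x-A^{-1}h]+2(\|x_0-x\|+\sigma\|h\|)^2 .
\end{equation}
Represent $A$ as multiplication by a function $\lambda$ with values in $(0,\infty]$. Both $x$ and $h/\lambda$ vanish where $\lambda=\infty$. Put
\[
q:=e^{-\sigma\lambda},\qquad\beta:=\frac1{1-q}-\frac1{\sigma\lambda}\in[0,1],\qquad
w:=-(x-h/\lambda)-(x_0-x)+\beta\sigma h .
\]
Then $qy-x_0+\sigma h=q(y-x_0)+(1-q)w$. The Cauchy--Schwarz inequality with the weights $q^2$ and $1-q^2$ gives
\[
|q(y-x_0)+(1-q)w|^2\le|y-x_0|^2+\frac{1-q}{1+q}\,|w|^2 .
\]
Since $\frac{1-q}{1+q}=\tanh\frac{\sigma\lambda}2\le\min\{1,\frac{\sigma\lambda}2\}$, the last term is at most
\[
\sigma\lambda|x-h/\lambda|^2+2|x_0-x-\beta\sigma h|^2 .
\]
Integration yields \eqref{eq:one}.

Now let $\ve=16\sigma$, $h_A:=A_\ve R_\ve h$ and $h_B:=B_\ve R_\ve h$. Then $h_A+h_B=h$ and $(A^{-1}+\ve)h_A=(B^{-1}+\ve)h_B=R_\ve h$. Expanding the squares, we obtain
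\begin{equation}\label{eq:par}
a[x-A^{-1}h_A]+b[x-B^{-1}h_B]+\ve\big(\|h_A\|^2+\|h_B\|^2\big)=E_\ve(x,h).
\end{equation}
Apply \eqref{eq:one} to $B$ with the data $(y,x_0,h_B)$, and then to $A$ with the data $(e^{-\sigma B}y,\,x_0-\sigma h_B,\,h_A)$. In each case the last term of \eqref{eq:one} is at most
\[
2(\|x_0-x\|+\sigma\|h_A\|+\sigma\|h_B\|)^2\le4\|x_0-x\|^2+8\sigma^2\big(\|h_A\|^2+\|h_B\|^2\big).
\]
Adding the two inequalities and using \eqref{eq:par} gives \eqref{eq:step}.
\end{proof}

We iterate \eqref{eq:step} with the following rule for non-negative numbers, which follows by induction:
\begin{equation}\label{eq:sum}
e_{j+1}\le(e_j^2+p_j)^{1/2}+r_j\ \ (0\le j<n)\quad\Longrightarrow\quad
e_n\le e_0+\Big(\sum_{j<n}p_j\Big)^{1/2}+\sum_{j<n}r_j .
\end{equation}

\begin{lem}\label{lem:res}
Assume {\rm(W2)}. Then $\cG_\sigma$ converges strongly as $\sigma\downarrow0$ to an accretive operator $\cG$ which does not depend on the splitting. The closure of the set of test functions in $\gK$ equals $\overline{\ran\cG}=(\ker\cG)^\perp$.
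\end{lem}

\begin{proof}
Let $\vp$ be a test function, let $f$ and $h$ be continuous, and put $\psi(t):=\vp(t)+\int_0^t(h-f)$. The function $u=\cG_\sigma f$ equals $\sigma f$ on $[0,\sigma)$, satisfies
\[
u(t+\sigma)=e^{-\sigma A(t)}e^{-\sigma B(t)}u(t)+\sigma f(t+\sigma),
\]
and is bounded by $(T+\sigma)\|f\|_\infty$. Write $E_\ve(t)$ for $E_\ve(\vp(t),h(t))$, formed with the operators at time $t$.

For $\theta\in[0,\sigma)$ let $t_j=\theta+j\sigma$ and $e_j=\|u(t_j)-\vp(t_j)\|$. For a.e.\ $\theta$ we can apply Lemma~\ref{lem:step} with $x=x_0=\vp(t_j)$ and $h=h(t_j)$. This gives the hypothesis of \eqref{eq:sum} with
\[
p_j=\sigma E_{16\sigma}(t_j),\qquad r_j=\|\psi(t_{j+1})-\psi(t_j)\|+o(\sigma),\qquad e_0\le\|\psi(\theta)\|+O(\sigma).
\]
The remainders are uniform in $j$ and $\theta$. Hence
\[
\max_{t_j<T'}e_j\le|d\psi|([0,T'))+\Big(\sigma\sum_{t_j<T'}E_{16\sigma}(t_j)\Big)^{1/2}+o(1).
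\]
The integral $\int_0^{T'}\|u-\vp\|^2dt$ is at most $T'+\sigma$ times the mean over $\theta$ of the square of the left-hand side. The mean of the expression in brackets is $\int_0^{T'}E_{16\sigma}(t)\,dt$. Minkowski's inequality and \eqref{eq:E} therefore give
\begin{equation}\label{eq:resid}
\limsup_{\sigma\downarrow0}\|\cG_\sigma f-\vp\|_{L^2((0,T'),\gH)}\le\sqrt T\,\rho_{T'}(\vp,h;f).
\end{equation}
It follows that
\[
\limsup_{\sigma\downarrow0}\|\cG_\sigma f-\chi_{[0,T')}\vp\|\le\sqrt T\,\rho_{T'}(\vp,h;f)+T\|f\|_\infty\sqrt{T-T'} .
\]
By (W2) the right-hand side can be made arbitrarily small, with $T',\vp,h$ chosen independently of the splitting. So $\cG_\sigma f$ converges, and its limit is independent of the splitting and is a limit of test functions. Uniform boundedness extends this to all $f\in\gK$. The limit $\cG$ is bounded and accretive, whence $\ker\cG=\ker\cG^*=(\ran\cG)^\perp$.

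It remains to show that $\ker\cG$ is orthogonal to each test function $\vp$. Use Lemma~\ref{lem:step} with $h=0$, and \eqref{eq:sum}. With all functions extended by zero to $t<0$, we get
\[
\|(\cT(\sigma)^j\vp)(t)-\vp(t)\|\le\Big(\sigma\sum_{i=1}^jc(t-i\sigma)[\vp(t-i\sigma)]\Big)^{1/2}+|d\vp|\big((t-j\sigma,t]\big).
\]
Consequently
\begin{equation}\label{eq:short}
\|\cT(\sigma)^j\vp-\vp\|\le\sqrt{j\sigma}\,\big(\|\vp\|_\gV+|d\vp|(\cI)\big).
\end{equation}
For $\tau>0$ consider the contractions
\begin{equation}\label{eq:M}
\cM_n:=\frac1n\sum_{j<n}\cT(\tau/n)^j=\frac1\tau\big(I-\cT(\tau/n)^n\big)\cG_{\tau/n}.
\end{equation}
By \eqref{eq:short}, $\|\vp-\cM_n^*\vp\|^2\le2\re(\vp-\cM_n\vp,\vp)=O(\sqrt\tau)$ uniformly in $n$. If $\cG f=0$, then $\cM_nf\to0$. In the identity $(f,\vp)=(\cM_nf,\vp)+(f,\vp-\cM_n^*\vp)$ we let first $n\to\infty$ and then $\tau\to0$. This gives $(f,\vp)=0$.
\end{proof}

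The next three lemmas produce a divergent splitting when (W2) fails. The first one gives a non-zero solution of the adjoint equation.

\begin{lem}\label{lem:dual}
Suppose that {\rm(W2)} fails. Then there are $T'<T$, an element $z\in\gV$ with $0<\|z\|_\gV\le1$, and Lipschitz functions $y_n:\cI\to\gH$ vanishing on $[T',T]$ such that
\[
\sup_t\|y_n(t)\|\le1,\qquad y_n\to z\ \text{ in }\gK,\qquad\cC^{-1}y_n'\to z\ \text{ in }\gV .
\]
\end{lem}

\begin{proof}
Choose $f$, $T'$ and $\delta>0$ such that $\rho_{T'}(\vp,h;f)>\delta$ for all $\vp,h$. In this proof the function spaces are taken over $[0,T']$, and functions are extended by zero. Let $Y$ be the set of Lipschitz functions $y$ with $y(T')=0$ and $\sup\|y(t)\|\le1$. The set
\[
S:=\big\{(y-z,\ \cC^{-1}y'-z,\ \re(f,y)):\ y\in Y,\ \|z\|_\gV\le1\big\}\subseteq\gK\oplus\gV\oplus\mathbb R
\]
is convex and contains $0$. We claim that $(0,0,\delta)\in\overline S$.

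Otherwise there are $h\in\gK$, $\vp\in\gV$ and $\gamma\in\mathbb R$ with
\[
\sup_{y,z}\ \re\big\{-(h,y-z)+(\vp,\cC^{-1}y'-z)_\gV+\gamma(f,y)\big\}<\gamma\delta .
\]
The supremum is non-negative, so we may assume $\gamma=1$. The inequality then reads
\[
N+\|\vp-\cC^{-1}h\|_\gV<\delta,\qquad N:=\sup_{y\in Y}\re\big\{(\vp,y')+(f-h,y)\big\}.
\]
By the Hahn--Banach and Riesz theorems there is an $\gH$-valued measure $\nu$ of total variation $N$ such that
\[
(\vp,y')+(f-h,y)=-\int(d\nu,y),\qquad y\in Y .
\]
Inserting $y(t)=-\int_t^{T'}y'$, we find $\vp(t)=\nu([0,t])+\int_0^t(f-h)$ for a.e.\ $t<T'$. Thus $\vp$ is a test function with $\rho_{T'}(\vp,h;f)<\delta$, a contradiction.

Hence there are $y_n\in Y$ and $z_n$ in the unit ball of $\gV$ with $y_n-z_n\to0$ in $\gK$, $\cC^{-1}y_n'-z_n\to0$ in $\gV$ and $\re(f,y_n)\to\delta$. By weak compactness and Mazur's lemma we may pass to convex combinations for which $z_n\to z$ in $\gV$. Then $\re(f,z)=\delta$, so $z\ne0$.
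\end{proof}

Next we approximate the family from below in such a way that energy is moved to ever new directions instead of being dissipated.

\begin{lem}\label{lem:bad}
Suppose that $C(t)\ge2\kappa>0$ and that {\rm(W2)} fails. Then there are a diagonal operator $L_1\ge2\kappa$ in $\ell^2$, bounded families $\kappa I=C_0\le C_1(\cdot)\le C_2(\cdot)\le\dots$ in $\gH\oplus\ell^2$ and $f\in\gK_C$ with the following properties. For a.e.\ $t$ the forms of $C_k(t)$ increase to the form of $C(t)\oplus L_1$, and the solutions of
\[
u_k'+C_ku_k=f,\qquad u_k(0)=0,
\]
do not converge in $L^2(\cI,\gH\oplus\ell^2)$.
\end{lem}

\begin{proof}
Take $T',z,y_n$ from Lemma~\ref{lem:dual} and put $f:=z$. Let $\{e_k\}$ be the standard basis of $\ell^2$ and $\gH_k:=\gH\oplus\operatorname{span}\{e_1,\dots,e_k\}$. Fix a total sequence $\{x_i\}$ in $\gH\oplus\ell^2$ with $x_i\in\gH_i$. We construct inductively numbers $l_k\ge2\kappa$ and $\eta_k>0$, and bounded families $C_k$ in $\gH_k$, such that
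\begin{equation}\label{eq:room}
C_k\le(1-\eta_k)C^{(k)},\qquad C^{(k)}:=C\oplus\operatorname{diag}(l_1,\dots,l_k).
\end{equation}
On $\gH_k^\perp$ we extend $C_k$ by $\kappa I$. We start with $C_0=\kappa I$ and $\eta_0=\frac12$. Suppose that $C_{k-1}$ has been constructed.

\emph{Step 1: approach to the limit.} By \eqref{eq:room} the form difference $N:=C^{(k-1)}-C_{k-1}$ is closed and bounded below by $2\kappa\eta_{k-1}$. It is a family in $\gH_{k-1}$, since
\[
N^{-1}=R^{1/2}(I-R^{1/2}C_{k-1}R^{1/2})^{-1}R^{1/2},\qquad R:=(C^{(k-1)})^{-1}.
\]
Put $\Gamma:=C_{k-1}+(1-2^{-k})(N^{-1}+\ve)^{-1}$. As $\ve\downarrow0$, this increases to an operator not smaller than $(1-2^{-k})C^{(k-1)}$. By monotone convergence we can fix $\ve>0$ such that
\begin{equation}\label{eq:appr}
\int_\cI(\Gamma^{-1}x_i,x_i)\,dt\le\frac1{1-2^{-k}}\int_\cI(Rx_i,x_i)\,dt+2^{-k},\qquad i<k .
\end{equation}
The form difference $P:=C^{(k-1)}-\Gamma$ is again a family, and its form satisfies $p\ge2^{-k}\eta_{k-1}c^{(k-1)}$.

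\emph{Step 2: a rank-one term.} Let $g_n:=y_n'-\Gamma y_n$. For $v\in\dom(p(t))$,
\[
(g_n,v)=c^{(k-1)}(C^{-1}y_n'-z,v)+p(z,v)+(\Gamma(z-y_n),v).
\]
Taking the supremum over $p[v]\le1$, we obtain
\[
\limsup_n\int_\cI(P^{-1}g_n,g_n)\,dt\le\int_\cI p[z]\,dt\le1 .
\]
Also $\int(\Gamma y_n,y_n)\,dt\to\int(\Gamma z,z)\,dt\le1$. Fix $n\ge k$ such that both integrals are at most $2$, and write $y=y_n$, $g=g_n$. Define
\begin{gather*}
m:=1+2(P^{-1}g,g),\qquad
\varrho(t)^2:=2-\|y(t)\|^2+2\int_0^t\{m+(\Gamma y,y)\},\\
r(t):=\varrho(t)\exp\Big(i\int_0^t\varrho^{-2}\im(y,g)\Big).
\end{gather*}
Then $r$ is Lipschitz and $1\le|r|^2\le2T+14$. The upper bound does not depend on $k$. Put $Y:=y+re_k$ and $Z:=g+r'e_k$. We have $r\overline{r'}=\varrho\varrho'-i\im(y,g)$ and $\varrho\varrho'=m-\re(y,g)$, so that $(Y,Z)=m$ a.e. On the null set where a derivative is undefined, put $Z=0$ and $m=1$. Now set
\[
l_k:=2\kappa+2\|r'\|_\infty^2,\qquad C_k:=(\Gamma\oplus\kappa)+m^{-1}(\,\cdot\,,Z)Z .
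\]
This is a bounded family with $C_k\ge C_{k-1}$. The operator $\widetilde P:=P\oplus(l_k-\kappa)$ satisfies
\[
(\widetilde P^{-1}Z,Z)\le(P^{-1}g,g)+\tfrac12=\tfrac m2 .
\]
Therefore the rank-one term is at most $\frac12\widetilde P$, and $C^{(k)}-C_k\ge\frac12\widetilde P$. This gives \eqref{eq:room} with some $\eta_k>0$ and completes the induction. By construction,
\begin{equation}\label{eq:adj}
C_kY=Y'+\kappa re_k\quad\text{a.e.}
\end{equation}

\emph{Step 3: conclusion.} Let $L_1=\operatorname{diag}(l_k)$. The operator $\lim_kC_k(t)^{-1}-(C(t)\oplus L_1)^{-1}$ is non-negative. By \eqref{eq:appr} its quadratic form vanishes on every $x_i$ for a.e.\ $t$. So it is zero, and the forms converge as claimed.

By \eqref{eq:adj}, $\frac d{dt}(u_k,Y)=(z,y)-\kappa\bar r\,(u_k,e_k)$. Since $y$ vanishes on $[T',T]$, for $t$ in this interval we get
\[
(z,y)_\gK=\overline{r(t)}\,(u_k(t),e_k)+\kappa\int_0^t\bar r\,(u_k,e_k).
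\]
Averaging over these $t$ gives $|(z,y)_\gK|\le K\|(u_k(\cdot),e_k)\|_{L^2(\cI)}$ with $K$ independent of $k$. As $k\to\infty$, the left-hand side tends to $\|z\|_\gK^2>0$. If $u_k$ converged, the right-hand side would tend to zero.
\end{proof}

Every increasing sequence of bounded families can be reproduced by the products of a single splitting, along a sequence of step sizes.

\begin{lem}\label{lem:real}
Let $Q_k(\cdot)$, $k\ge1$, be strongly measurable operator functions in $\gH$ with $\sup_t\|Q_k(t)\|<\infty$. Put $C_k:=\kappa+\sum_{i\le k}Q_i^*Q_i$, where $\kappa>0$, and let $C$ be the increasing limit. Given positive numbers $\sigma_k^0$ and $\lambda_k^0$, there are $\sigma_k\in(0,\sigma_k^0]$ and $\lambda_k\ge\lambda_k^0$ such that the following holds. The forms $a:=a_+$ and $b:=a_-$ in $\gH\oplus\ell^2(\gH)$,
\begin{equation}\label{eq:pm}
a_\pm(t)[x\oplus w]:=\frac\kappa2\|x\oplus w\|^2+\frac12\sum_{k\ge1}\|Q_k(t)x\pm\lambda_kw_k\|^2,
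\end{equation}
are densely defined and give a splitting of $C(\cdot)\oplus L_2$, where $L_2:=\operatorname{diag}(\kappa+\lambda_k^2)$. If $\sigma=\frac{t-s}n\in[\sigma_k/2,\sigma_k]$ and $t_j=s+j\sigma$, then
\begin{equation}\label{eq:real}
\big\|V_n(t,s)x-e^{-\sigma C_k(t_{n-1})}\cdots e^{-\sigma C_k(t_0)}x\big\|\le\frac Tk\|x\|,\qquad x\in\gH .
\end{equation}
\end{lem}

\begin{proof}
The forms \eqref{eq:pm} are increasing limits of bounded measurable forms, so they define families. Their sum is computed by the parallelogram law.

Let $\mathfrak F_k$ be the subspace on which $w_i=0$ for $i>k$. Let $A_k,B_k$ be the bounded operators in $\mathfrak F_k$ obtained by keeping the first $k$ terms of the series. Then $A_k+B_k=C_k$ on $\gH$. The number $N_k:=\sup_t(\|A_k(t)\|+\|B_k(t)\|)$ depends only on $\lambda_1,\dots,\lambda_k$. We choose $\lambda_1,\sigma_1,\lambda_2,\sigma_2,\dots$ in this order, respecting the given bounds, so that
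\[
\sigma_kN_k\le1,\qquad\sigma_kN_k^2\le\frac1{2k},\qquad
\sup_t\frac{\|Q_i(t)\|}{\lambda_i}\le2^{-i}\eta_k\quad(i>k),\qquad\eta_k:=\frac{\sigma_k}{24k}.
\]
For $v=x\oplus w\in\mathfrak F_k$ let $Xv$ be the vector obtained by replacing $w_i=0$ with $-\lambda_i^{-1}Q_ix$ for all $i>k$. Then $Xv\in\dom(a)$ and $\|Xv-v\|\le\eta_k\|v\|$. Since $\eta_k\to0$, the form $a$ is densely defined. The terms with index greater than $k$ in \eqref{eq:pm} vanish at $Xv$. Hence $Xv\in\dom(A)$ and $AXv=A_kv+\frac\kappa2(Xv-v)$, that is,
\[
AX-XA_k=(I-X)(A_k-\tfrac\kappa2).
\]
Duhamel's formula gives $\|e^{-\sigma A}X-Xe^{-\sigma A_k}\|\le\sigma\eta_kN_k$. Thus $\|(e^{-\sigma A}-e^{-\sigma A_k})v\|\le3\eta_k\|v\|$ for $\sigma\le\sigma_k$. The same arguments apply to $B$. Moreover, Taylor's formula gives
\[
\|e^{-\sigma A_k}e^{-\sigma B_k}-e^{-\sigma(A_k+B_k)}\|\le\sigma^2N_k^2 .
\]
For $x\in\gH$ and $\sigma\in[\sigma_k/2,\sigma_k]$ we arrive at
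\[
\|(e^{-\sigma A}e^{-\sigma B}-e^{-\sigma C_k})x\|\le(6\eta_k+\sigma^2N_k^2)\|x\|\le\frac\sigma k\|x\| .
\]
All factors are contractions and $e^{-\sigma C_k}$ maps $\gH$ into itself, so a telescoping sum gives \eqref{eq:real}.
\end{proof}

The last two lemmas provide sufficient conditions for well-posedness. For a Lipschitz function $\vp\in\gV$ and $h\in C(\cI,\gH)$ put
\[
\delta_{\vp,h}(s,x):=\|\vp(s)-x\|+\int_s^T\|\vp'+h\|\,dt+\Big(\int_s^Tc[\vp-C^{-1}h]\,dt\Big)^{1/2}.
\]

\begin{lem}\label{lem:det}
If there is a determining space $\cD$, then $C(\cdot)$ is well posed. Moreover, for $s\in\cI$ and $x\in\gH(s)$,
\[
\inf\{\delta_{\vp,h}(s,x):\vp\in\cD,\ h\in C(\cI,\gH)\}=0 .
\]
\end{lem}

\begin{proof}
Suppose that (W2) fails, and take $z,y_n$ from Lemma~\ref{lem:dual}. Then $\|z(t)\|\le1$ a.e. For $\vp\in\cD$ with $\vp(0)=0$ we have $(\vp',y_n)+(\vp,\cC^{-1}y_n')_\gV=0$. Passing to the limit and using (D2) gives $z=0$, a contradiction.

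Let $f\in\gK_C$ be orthogonal to the test functions $\chi_{[t_1,t_2)}\vp$, $\vp\in\cD$. Then $(f(t),\vp(t))=0$ a.e. Since $\cD$ is separable in the supremum norm, one null set serves for all $\vp$. Now (D1) gives $f=0$, which proves (W1).

For the last assertion it suffices to show that the triples $(\vp(s),\vp'+h,\vp-\cC^{-1}h)$ are dense in $\gH(s)\oplus L^1\oplus\gV$, the function spaces being taken over $(s,T)$. Let $(\xi,z,w)\in\gH(s)\oplus L^\infty\oplus\gV$ annihilate them. Taking $\vp=0$ gives $z=w$. Taking $h=0$ and $\vp(s)=0$ gives $z=0$ by (D2). Then $\xi=0$ by (D1).
\end{proof}

Differentiability of the inverse is a classical hypothesis for equations with varying domains, see \cite{Lions,KT,Bardos}. The next proof uses the usual regularisation by resolvents. It needs no smallness of the Lipschitz constant.

\begin{lem}\label{lem:lip}
Let $\widetilde C(\cdot)$ be a family whose inverse $R(\cdot)$ is Lipschitz continuous in the operator norm, and let $M^{-1}\tilde c(t)\le c(t)\le M\tilde c(t)$ for all $t$. Then $\cD:=\{R\psi:\ \psi:\cI\to\gH\text{ Lipschitz}\}$ is determining for $C(\cdot)$.
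\end{lem}

\begin{proof}
We have $c[R\psi]\le M(R\psi,\psi)$ and $\overline{\ran R(s)}=\gH(s)$. So $\cD\subseteq\gV$ and (D1) holds.

Let $\Lambda$ be the Lipschitz constant of $R$. Since $\gH$ is separable, the strong derivative $R'$ exists a.e., and $\|R'\|\le\Lambda$. The function $J:=R(R+\ve)^{-1}$ is Lipschitz, with
\[
J'=\ve(R+\ve)^{-1}R'(R+\ve)^{-1},\qquad c[Jx]\le M\ve^{-1}\|x\|^2 .
\]
Let $z$ be as in (D2). If $\psi$ is Lipschitz and $\psi(s)=0$, then $J\psi\in\cD$, and hence
\[
\int_s^T(\psi',Jz)\,dt=-\int_s^T\{(\psi,J'z)+c(J\psi,z)\}\,dt .
\]
The right-hand side is continuous in $\psi\in L^2$. Therefore $y:=Jz$ belongs to $W^{1,2}((s,T),\gH)$, $y(T)=0$, and
\[
\int_s^T(\psi,y')\,dt=\int_s^T\{(\psi,J'z)+c(J\psi,z)\}\,dt\qquad\text{for all }\psi\in L^2 .
\]
For $\psi=y$ the real part of the left-hand side is $-\frac12\|y(s)\|^2\le0$. Thus
\begin{equation}\label{eq:comm}
\re\int_s^Tc(J^2z,z)\,dt\le\Lambda\int_s^T\ve\|(R+\ve)^{-1}z\|^2\,dt .
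\end{equation}
Write $z=R^{1/2}\zeta$ with $\zeta\in\gK_C$. The integrand on the right is $(\ve R(R+\ve)^{-2}\zeta,\zeta)$, and $\tilde c[J^2z-z]=\|J^2\zeta-\zeta\|^2$. By the spectral theorem both quantities are bounded by $\|\zeta(t)\|^2$ and tend to zero as $\ve\downarrow0$. Dominated convergence in \eqref{eq:comm} gives $\int_s^Tc[z]\,dt=0$.
\end{proof}

\subsection{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
For a family $C(\cdot)$ the following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] $C(\cdot)$ is well posed.
\item[\rm(ii)] For every self-adjoint operator $L$ with a positive lower bound in a separable Hilbert space, which may be $\{0\}$, every splitting of $C(\cdot)\oplus L$ satisfies the product formula.
\end{enumerate}
If they hold, there is an m-accretive operator $\cK$ in $\gK_C$ such that for every splitting of $C(\cdot)$
\begin{equation}\label{eq:main}
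\lim_{n\to\infty}\ \sup_{\tau\ge0}\Big\|\big(e^{-\frac\tau nD_0}e^{-\frac\tau n\mathcal A}e^{-\frac\tau n\mathcal B}\big)^nf-e^{-\tau\cK}f\Big\|=0,\qquad f\in\gK_C .
\end{equation}
On each interval $(0,T')$ the function $\cK^{-1}f$ is the $L^2$-limit of the approximate solutions in {\rm(W2)}.

If {\rm(W2)} fails, then there are an operator $L$, a splitting of $C(\cdot)\oplus L$ and $f\in\gK_C$ such that $\cT(\tau/n)^nf$ diverges for all $\tau$ in a set of positive measure.
\end{thm}

\begin{proof}
Assume (i). By Lemma~\ref{lem:res} and (W1), the restriction of $\cG$ to $\gK_C$ is accretive and injective, and its range is dense in $\gK_C$. Its inverse $\cK$ is therefore m-accretive in $\gK_C$, and it is independent of the splitting. For $u\in\dom(\cK)$ put $u_\sigma:=\cG_\sigma\cK u$. Then $u_\sigma\to u$ and $\sigma^{-1}(I-\cT(\sigma))u_\sigma=\cK u$. So \eqref{eq:ch} gives the convergence uniformly in $\tau\in[0,T]$. In particular $e^{-T\cK}=0$, and both terms in \eqref{eq:main} vanish for $\tau\ge T$. The assertion about $\cK^{-1}f$ follows from \eqref{eq:resid}, which extends to all $f,h\in\gK$ by continuity.

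A constant family $L$ is well posed. Indeed, step functions $f$ with values in bounded spectral subspaces of $L$ are dense and are test functions. For such $f$ the solution of $\vp'+L\vp=f$, $\vp(0)=0$, has $\rho_{T'}(\vp,L\vp;f)=0$. Well-posedness passes to direct sums, so the first part of the proof applies to $C(\cdot)\oplus L$. This proves (ii).

Suppose now that (W2) fails. Take $L_1,C_k,f,u_k$ from Lemma~\ref{lem:bad}, and let $\cK_k:=D_0+\cC_k$. Since $\cC_k$ is bounded, \eqref{eq:ch} provides $\sigma_k^0\le1/k$ such that
\[
\|(e^{-\sigma D_0}e^{-\sigma\cC_k})^jf-e^{-j\sigma\cK_k}f\|\le1/k\qquad\text{for }\sigma\le\sigma_k^0,\ j\sigma\le T .
\]
Apply Lemma~\ref{lem:real} in $\gH\oplus\ell^2$ with $Q_k=(C_k-C_{k-1})^{1/2}$. After a change on a null set of times, which does not affect $\cT$, we obtain a splitting of $C(\cdot)\oplus L_1\oplus L_2$. For $\tau\in(0,T]$ let $n_k=\lceil\tau/\sigma_k\rceil$. For large $k$ we have $\tau/n_k\in[\sigma_k/2,\sigma_k]$, so \eqref{eq:TV} and \eqref{eq:real} give
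\[
\|\cT(\tau/n_k)^{n_k}f-e^{-\tau\cK_k}f\|\le(1+T\|f\|)/k .
\]
If $\cT(\tau/n)^nf$ converged for a.e.\ $\tau$, then $u_k=\int_0^Te^{-\tau\cK_k}f\,d\tau$ would converge by dominated convergence. This contradicts Lemma~\ref{lem:bad} and proves the last assertion.

Finally assume (ii). We have just seen that (W2) holds. Use the splitting $A=B=\frac12C$, and let $f\in\gK_C$ be orthogonal to all test functions. Then $\cG f=0$ by Lemma~\ref{lem:res}, so $\cM_nf\to0$ for every $\tau>0$ by \eqref{eq:M}. On the other hand, the functions $\tau\mapsto\cT(\tau/n)^nf$ are continuous at $0$, because $f\in\gK_C$, and they converge uniformly. Hence they are equicontinuous at $0$. It follows that $\sup_n\|\cM_nf-f\|\to0$ as $\tau\downarrow0$. Thus $f=0$, which is (W1).
\end{proof}

For merely measurable families the integration over the initial time in \eqref{eq:main} cannot be avoided. For fixed $(t,s)$ the products $V_n(t,s)$ involve only countably many times, at which the families can be changed at will. For continuous families we obtain more.

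\begin{thm}\label{thm:point}
Let $A(\cdot)$ and $B(\cdot)$ be continuous. Suppose that $C(\cdot)$ has a determining space $\cD$ such that $t\mapsto c(t)[\vp(t)]$ is finite and continuous for each $\vp\in\cD$. Then the limit
\[
U(t,s)x:=\lim_{|\pi|\to0}V_\pi(t,s)x,\qquad x\in\gH(s),
\]
exists. It is uniform for $t\in[s,T]$ and for $(s,x)$ in compact subsets of $\{(s,x):x\in\gH(s)\}$. The contractions $U(t,s):\gH(s)\to\gH(t)$ do not depend on the splitting and satisfy $U(t,r)U(r,s)=U(t,s)$, and $U(t,s)x$ is continuous in $(t,s,x)$.

The function $u=U(\cdot,s)x$ is the only bounded function on $[s,T]$ with $\int_s^Tc[u]\,dt<\infty$ that satisfies
\begin{gather}
(u(t),\psi(t))-(x,\psi(s))=\int_s^t\{(u,\psi')-c(u,\psi)\}\,dr,\label{eq:weak}\\
\|u(t)\|^2+2\int_s^tc[u]\,dr=\|x\|^2\label{eq:energy}
\end{gather}
for all $t\in[s,T]$ and all Lipschitz functions $\psi\in\gV$.
\end{thm}

\begin{proof}
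Fix $\vp\in\cD$ and $h\in C(\cI,\gH)$, and again write $E_\ve(t)=E_\ve(\vp(t),h(t))$. Apply Lemma~\ref{lem:step} at time $\theta_j$, with $x,x_0,h$ replaced by $\vp(\theta_j),\vp(t_j),h(\theta_j)$. If $16|\pi|\le\ve$, then \eqref{eq:sum} gives
\[
\|V_\pi(t,s)x-\vp(t)\|\le\|x-\vp(s)\|+\int_s^t\|\vp'+h\|\,dr+\Big(\sum_j\tau_jE_\ve(\theta_j)\Big)^{1/2}+o(1).
\]
The remainder depends only on $|\pi|$, the Lipschitz constant of $\vp$ and the modulus of continuity of $h$. The function $E_\ve(\cdot)$ is continuous because $R_\ve(\cdot)$ is strongly continuous. So its Riemann sums converge uniformly in $(t,s)$. Letting $\ve\downarrow0$ afterwards and using \eqref{eq:E}, we find
\begin{equation}\label{eq:track}
\|V_\pi(t,s)x-\vp(t)\|\le\delta_{\vp,h}(s,x)+o(1)\qquad(|\pi|\to0),
\end{equation}
uniformly in $t,s,x$.

The functions $\delta_{\vp,h}$ are continuous. By Lemma~\ref{lem:det}, for any $\eta>0$ a compact set of admissible pairs $(s,x)$ is covered by finitely many sets $\{\delta_{\vp,h}<\eta\}$. Hence $V_\pi(t,s)x$ is uniformly Cauchy, and its limit satisfies
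\[
\|U(t,s)x-\vp(t)\|\le\delta_{\vp,h}(s,x).
\]
This inequality shows that the limit is continuous, lies in $\gH(t)$ and does not depend on the splitting. The composition law follows by joining partitions.

Choose $(\vp_n,h_n)$ with $\delta_{\vp_n,h_n}(s,x)\to0$. Then $\vp_n\to u$ uniformly on $[s,T]$. For Lipschitz $\vp,\psi\in\gV$ we have, a.e.,
\begin{equation}\label{eq:id}
(\vp',\psi)+c(\vp,\psi)=(\vp'+h,\psi)+c(\vp-C^{-1}h,\psi).
\end{equation}
Integrating the real part with $\vp=\psi=\vp_n-\vp_m$ and $h=h_n-h_m$ shows that $\vp_n$ converges to $u$ in the energy norm on $(s,T)$. Taking $\vp=\vp_n$ now gives \eqref{eq:weak}, and taking $\vp=\psi=\vp_n$ gives \eqref{eq:energy}.

Let $v$ be another bounded solution of \eqref{eq:weak} and \eqref{eq:energy}. Insert $\psi=\vp_n$ in \eqref{eq:weak} for $v$. Since $(v,\vp_n')=(v,\vp_n'+h_n)-c(v,C^{-1}h_n)$, the limit is
\[
(v(t),u(t))+2\int_s^tc(v,u)\,dr=\|x\|^2 .
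\]
Together with the two energy identities this yields $\|u(t)-v(t)\|^2+2\int_s^tc[u-v]\,dr=0$.
\end{proof}

\begin{cor}\label{cor:lip}
{\rm(a)} If $A(\cdot)$ and $B(\cdot)$ are continuous and $C(\cdot)^{-1}$ is Lipschitz continuous, then the conclusions of Theorem~\ref{thm:point} hold.

{\rm(b)} If the forms $c(t)$ are uniformly equivalent to those of some family with Lipschitz continuous inverse, for instance to one fixed form, then \eqref{eq:main} holds for every splitting.
\end{cor}

\begin{proof}
Use the space $\cD$ of Lemma~\ref{lem:lip}. In case (a) take $\widetilde C=C$, so that $c[R\psi]=(R\psi,\psi)$ is continuous. In case (b) apply Lemma~\ref{lem:det} and Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
(a) Let $u\in C^1([s,T],\gH)$ be any classical solution of \eqref{eq:ev}. Then $c[u]=-(u',u)$ is continuous, and the proof of \eqref{eq:track} applies on $[s,T]$ with $\vp=u$ and $h=-u'$. The residual is zero. Hence $V_\pi(t,s)u(s)\to u(t)$ for every continuous splitting, without further assumptions. For self-adjoint families this extends the product formula of \cite{BCFN} from operator sums to form sums.

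(b) For $m$ summands the proof of Lemma~\ref{lem:step} gives \eqref{eq:step} with $E_{4m^2\sigma}$ in place of $E_{16\sigma}$ and $4m$ in place of $8$. The convergence statements therefore hold for any finite number of factors, in particular for the symmetric product.
\end{rem}

We now show that Lipschitz continuity is the exact threshold in Corollary~\ref{cor:lip}(a).

\begin{thm}\label{thm:sharp}
Let $T=1$, and let $\omega:(0,1]\to(0,\infty)$ be non-decreasing with $\omega(r)/r\to\infty$ as $r\downarrow0$. There are families $A(\cdot)$, $B(\cdot)$ with densely defined form sum $C(\cdot)$ such that
\begin{enumerate}
\item[\rm(i)] $A(\cdot)^{-1}$ and $B(\cdot)^{-1}$ are real analytic in the operator norm;
\item[\rm(ii)] $\|C(t)^{-1}-C(s)^{-1}\|\le K\omega(t-s)$ for $s<t$;
\item[\rm(iii)] $V_n(t,s)$ does not converge strongly for any $0\le s<t\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
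Choose $\nu_1\ge20$ and $\nu_{l+1}\ge2\nu_l$ such that $\omega(r)^2\ge lr^2$ for $r\le2/\nu_l$. Then $\delta:=(\sum_l\nu_l^{-2})^{1/2}<\frac1{10}$. Let $\gH_0=\mathbb Ce_0\oplus\bigoplus_{l\ge1}\mathbb C^2$. In the $l$-th copy of $\mathbb C^2$ take the rotating basis
\[
p_l(t)=(\cos\nu_lt,\ \sin\nu_lt),\qquad q_l(t)=(-\sin\nu_lt,\ \cos\nu_lt),
\]
so that $p_l'=\nu_lq_l$ and $q_l'=-\nu_lp_l$. Define
\[
Q_{2l-1}x:=\nu_l^2\,(x,\,p_l-\nu_l^{-1}e_0)\,e_0,\qquad Q_{2l}x:=\nu_l^2\,(x,q_l)\,e_0,\qquad
M_k:=\sum_{i\le2k-1}Q_i^*Q_i .
\]
Let $U_k(t,s)$ be the contractive solution operator of $u'=-M_ku$.

We take $A$ and $B$ from Lemma~\ref{lem:real}, with $\kappa=1$ and the following bounds. The $Q_k$ are trigonometric polynomials in $t$. We let $\lambda_k^0$ be $2^k$ times the maximum of $\|Q_k\|$ on the complex disc of radius $2$. We choose $\sigma_k^0\le1/k$ such that, for steps $\sigma\le\sigma_{2k-1}^0$, the ordered products of $e^{-\sigma(I+M_k(t_j))}$ differ in norm from $e^{-(t-s)}U_k(t,s)$ by at most $1/k$, uniformly in $(t,s)$. This is possible because $M_k(\cdot)$ is bounded and smooth.

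\emph{Regularity.} Let $m_0\ge0$ be a densely defined closed form with operator $M_0$, and let $N$ be bounded with $N^2=0$. The form $\|x\|^2+m_0[(I-N)x]$ is closed and densely defined. The substitution $x=Sv$, $S:=I+N$, shows that its operator has the inverse
\begin{equation}\label{eq:Phi}
S(S^*S+M_0)^{-1}S^* .
\end{equation}
This expression is real analytic in $N$, and Lipschitz on bounded sets of such $N$.

The forms $2a_\pm(t)$ are of this type, with
\[
m_0[x\oplus w]=\sum_k\lambda_k^2\|w_k\|^2,\qquad N(t)(x\oplus w)=0\oplus(\mp\lambda_k^{-1}Q_k(t)x)_k .
\]
By the choice of $\lambda_k^0$ the function $N(\cdot)$ is analytic, and (i) follows.

The form sum is the direct sum of a constant operator and the operator of $\|x\|^2+\sum_k\|Q_k(t)x\|^2$ in $\gH_0$. The latter form is also of this type, with
\[
m_0[x]=\sum_l\nu_l^4\|x_l\|^2,\qquad N(t)x=(x,e_0)\sum_l\nu_l^{-1}p_l(t),
\]
where $x_l\in\mathbb C^2$ are the components of $x$. For $r=t-s$ we have
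\[
\|N(t)-N(s)\|^2\le\sum_i\min\{r,2/\nu_i\}^2 .
\]
If $2/\nu_{l+1}<r\le2/\nu_l$, this sum is at most $(l+2)r^2\le3\omega(r)^2$. For $r>2/\nu_1$ it is bounded, and $\omega(r)\ge\omega(2/\nu_1)$. Now \eqref{eq:Phi} gives (ii).

\emph{Divergence.} Fix $s$ and put
\[
w_k:=e_0+\sum_{l\le k}\nu_l^{-1}p_l-\sum_{l<k}\nu_l^{-4}q_l,\qquad
\vp_k(t):=\cos(t-s)\,w_k(t)-\sin(t-s)\,q_k(t).
\]
We have $M_kq_k=0$, $M_kw_k=-\sum_{l<k}q_l$ and $w_k'=\sum_{l\le k}q_l+\sum_{l<k}\nu_l^{-3}p_l$. Consequently
\[
\vp_k'+M_k\vp_k=\sin(t-s)\,(\nu_kp_k-e_0)+g_k,
\]
where
\[
g_k=\cos(t-s)\sum_{l<k}\nu_l^{-3}p_l-\sin(t-s)(w_k-e_0),\qquad\|g_k\|\le3\delta .
\]
Let $v$ solve $v'+M_kv=\sin(t-s)(\nu_kp_k-e_0)$ with $v(s)=0$. Since
\[
|(v,\nu_kp_k-e_0)|=\nu_k^{-1}\|Q_{2k-1}v\|\le\nu_k^{-1}(M_kv,v)^{1/2},
\]
we get $\frac d{dt}\|v\|^2\le\frac12\nu_k^{-2}$, so $\|v\|\le\nu_k^{-1}$. With $x:=\lim_kw_k(s)$, Duhamel's formula gives
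\[
\|U_k(t,s)x-\vp_k(t)\|\le3\delta(t-s)+o(1)\qquad(k\to\infty).
\]
For $t>s$ let $n_k=\lceil(t-s)/\sigma_{2k-1}\rceil$. By \eqref{eq:real} and the choice of $\sigma_{2k-1}^0$,
\[
V_{n_k}(t,s)x-e^{-(t-s)}U_k(t,s)x\to0 .
\]
Since $(\vp_k(t),q_k(t))=-\sin(t-s)$, we conclude that
\[
\liminf_{k\to\infty}|(V_{n_k}(t,s)x,q_k(t))|\ge e^{-(t-s)}\big(\sin(t-s)-\tfrac3{10}(t-s)\big)>0 .
\]
The vectors $q_k(t)$ are orthonormal, so $V_{n_k}(t,s)x$ does not converge.
\end{proof}

For constant operators, compactness is known to improve Kato's formula to norm convergence \cite{NZ}. Here is the time-dependent counterpart.

\begin{thm}\label{thm:norm}
Let $\gH(t)=\gH$ for all $t$. Assume the hypotheses of Theorem~\ref{thm:point} both for $A(t),B(t)$ and for $A(T-t),B(T-t)$; this is the case in Corollary~\ref{cor:lip}(a). Suppose that $A(t)\ge A_0$, where $A_0$ is positive and self-adjoint with compact inverse. Then, for each $\delta>0$,
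\[
\|V_\pi(t,s)-U(t,s)\|\to0\quad\text{as }|\pi|\to0,\quad\text{uniformly for }t-s\ge\delta .
\]
If $\Tr e^{-\tau A_0}<\infty$ for all $\tau>0$, the same holds in the trace norm.
\end{thm}

\begin{proof}
The adjoint of \eqref{eq:V} is a product of the same kind for the reversed families, with $A$ and $B$ interchanged. By Theorem~\ref{thm:point}, every sequence $V_{\pi_n}(t_n,s_n)^*\xi$ with $|\pi_n|\to0$ is relatively compact. Hence such sequences of products map weakly null sequences to weakly null sequences.

Let now $t_n-s_n\ge\delta$, $|\pi_n|\to0$ and $x_n\rightharpoonup0$. We claim that $V_{\pi_n}(t_n,s_n)x_n\to0$. The spectral theorem gives
\[
2\sigma\,a[e^{-\sigma A}w]\le\|w\|^2-\|e^{-\sigma A}w\|^2 .
\]
Summing this over the steps of $\pi_n$, we find a partial product $y_n$, applied to $x_n$, with $a_0[y_n]\le\|x_n\|^2/(2\delta)$. The sequence $y_n$ is relatively compact and weakly null, so $y_n\to0$. The remaining factors are contractions, and the claim follows.

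If the products were not uniformly Cauchy in norm, there would be partitions $\pi_n,\pi_n'$ of intervals $[s_n,t_n]$ as above, with meshes tending to zero, and unit vectors $x_n\rightharpoonup x$ such that $\inf_n\|(V_{\pi_n}-V_{\pi_n'})x_n\|>0$. This contradicts Theorem~\ref{thm:point}, applied to $x$, and the claim, applied to $x_n-x$.

For the trace norm use H\"older's inequality for Schatten norms with the exponents $(t-s)/\tau_j$. With the min-max principle it gives $\|V_\pi(t,s)\|_1\le\Tr e^{-(t-s)A_0}$. The limit $U(t,s)$ obeys the same bound. Choose a partition point $r$ in the middle third of $[s,t]$ and write
\[
V_\pi(t,s)-U(t,s)=\big(V_\pi(t,r)-U(t,r)\big)V_\pi(r,s)+U(t,r)\big(V_\pi(r,s)-U(r,s)\big).
\]
In each term one factor tends to zero in the operator norm and the other is bounded in the trace norm.
\end{proof}

\section{Examples}\label{sec:ex}

We first return to the diffusion equation $u'=\Delta u-W(t,\cdot)u$ of \cite[Section~4]{NSZ}. The error bound there is proved for smooth domains in $\mathbb R^3$ and potentials in $L^\infty(\cI,L^{2+\ve})\cap C^\beta(\cI,L^{1+\ve})$ with $\beta>\frac12$. Convergence itself needs much less.

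\begin{thm}
Let $\Omega\subset\mathbb R^d$ be a bounded open set, $\Delta$ the Dirichlet Laplacian and $0\le W\in C(\cI,L^1(\Omega))$. Then the time-ordered products of $e^{\tau_j\Delta}e^{-\tau_jW(\theta_j,\cdot)}$ converge in the trace norm to the solution operator as $|\pi|\to0$, uniformly for $t-s\ge\delta>0$.
\end{thm}

\begin{proof}
Put $A=I-\Delta$ and $B(t)=1+W(t,\cdot)$. Both families are continuous, and $\Tr e^{-\tau A}<\infty$. Let $\cD$ be the span of the functions $\alpha(t)v$ with $\alpha$ scalar and Lipschitz and $v\in H_0^1(\Omega)\cap L^\infty(\Omega)$. Then $c[\vp]$ is continuous for $\vp\in\cD$, and (D1) holds.

Let $z$ be as in (D2). Then $Wz=W^{1/2}\cdot W^{1/2}z\in L^1(\cI\times\Omega)$. The Dirichlet eigenfunctions are bounded and separate the points of $L^1(\Omega)$. Using them as $v$, we see that $u(t):=z(T-t)$ is the mild solution in $L^1(\Omega)$, on $[0,T-s]$, of
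\[
u'=\Delta u+g,\qquad u(0)=0,\qquad g(t):=-(2+W(T-t,\cdot))u(t).
\]
The heat semigroup is contractive in $L^1(\Omega)$. By B\'enilan's inequality \cite[Chapter~4]{Barbu}, mild solutions satisfy
\[
\|u(t)\|_{L^1}\le\|u(0)\|_{L^1}+\int_0^t[u,g]\,dr,\qquad
[u,g]:=\lim_{\ve\downarrow0}\ve^{-1}\big(\|u+\ve g\|_{L^1}-\|u\|_{L^1}\big).
\]
Here $[u,g]=-\int_\Omega(2+W)|u|\le0$. So $u=0$, which is (D2). The assumptions are invariant under time reversal, and Theorem~\ref{thm:norm} applies.
\end{proof}

In the second example the form domains move. Let $S_\xi$ denote translation by $\xi\in\mathbb R^d$ in $\gH=L^2(\mathbb R^d,\mathbb C^N)$.

\begin{thm}
Let $A=I-\Delta$, let $B_0\ge I$ be the operator of an arbitrary closed form in $\gH$, and let $q:\cI\to\mathbb R^d$ be Lipschitz. Then the conclusions of Theorem~\ref{thm:point} hold for $A$ and $B(t)=S_{q(t)}B_0S_{q(t)}^*$.
\end{thm}

\begin{proof}
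The family $B(\cdot)$ is continuous, and $C(t)^{-1}=S_{q(t)}RS_{q(t)}^*$ with $R=(A\dotplus B_0)^{-1}$. From $\|\nabla Rx\|^2\le(Rx,x)\le\|x\|^2$ we get $\|(S_\xi-I)R\|\le|\xi|$, and hence $\|S_\xi RS_\xi^*-R\|\le2|\xi|$. Now apply Corollary~\ref{cor:lip}(a).
\end{proof}

This covers moving matrix potentials with arbitrary non-negative singularities, and moving obstacles of any shape. It also covers the constraint that a vector field be divergence free and vanish on such an obstacle; then $e^{-\sigma B(t)}$ is a multiple of an orthogonal projection. Already for $B_0=1+|x_1|^{-2}$ and $q(t)=(t,0,\dots,0)$, a function that lies in all form domains must vanish on the slab $0<x_1<T$. So these domains contain no common dense set.

\end{document}
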